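# Nekrasov Functions from Exact BS Periods: All Orders for the Classical Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironov and Morozov proposed that the Nekrasov prepotential with one deformation parameter solves the Seiberg–Witten equations once the classical periods are replaced by monodromies of a quantum curve. They verified this for pure $SU(N)$ at one instanton and order $\hbar^2$. We prove the proposal for $SO(n)$ and $Sp(N)$ with any asymptotically free number of fundamental hypermultiplets, and by the same argument for $U(N)$ with at most $2N-2$ of them. It holds for all instanton numbers, both at finite $\hbar$ and to all orders of the WKB expansion. The quantum curve is derived from the instanton integrals. The main difficulty is $Sp(N)$, where poles pinch the contour. We sum their contributions with Pfaffians.

## 1 Introduction

The low-energy action of a $4d$ $\mathcal N=2$ gauge theory is fixed by periods on the Seiberg–Witten (SW) curve [1], which is the spectral curve of a classical integrable system [2]. The same action is the limit $\epsilon_1,\epsilon_2\to0$ of the instanton partition function [3]. Nekrasov and Shatashvili (NS) argued that sending only $\epsilon_2$ to zero quantizes the integrable system [4]. Mironov and Morozov made this a concrete prescription [5]: quantize the curve, read off $dS$ from the phase of the wave function, and impose the SW equations on its Bohr–Sommerfeld (BS) periods,
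$$a_j=\frac1{2\pi i}\oint_{A_j}dS,\qquad \frac{\partial\mathcal F}{\partial a_j}=\oint_{B_j}dS. \tag{1}$$
In [6] they checked (1) for pure $SU(N)$ at order $\epsilon_1^2$ and one instanton. They left open higher orders, other groups and matter.

The unitary case is now well understood. The check was extended to higher orders and to flavours in [7]. The quantum curve was obtained from sums over Young diagrams, also for quivers, in [8]. The integral equation of [4] was derived by a cluster expansion in [9] and related to the exact solution of the Toda chain in [10].

Less is known for orthogonal and symplectic groups. Their classical curves were derived from instantons in [11]. For pure theories, Braverman and Etingof related the NS limit to an eigenvalue of the affine Toda Hamiltonian [12], which does not give a curve in one variable or its quantum periods. The $qq$-characters found in [13] are infinite series at generic $\epsilon_{1,2}$. Difference equations for six-dimensional $SO$ and $Sp$ theories, of the same type as (2) below, were proposed and tested at low instanton order in [14]. We know of no all-order proof of (1) for these groups. One obstacle is that the poles of the $Sp(N)$ integrals are not labelled by ordinary Young diagrams [15].

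This paper gives such a proof. The unitary case is included because it needs no extra argument and contains the result of [6]. The new cases are $SO(n)$ and $Sp(N)$.

Put $\epsilon_1=i\hbar$ and $\epsilon_2=it$ with $\hbar,t>0$. Let $E=\{a_1,\dots,a_N\}$ for $U(N)$ and $E=\{\pm a_1,\dots,\pm a_N\}$ otherwise, and set
$$P(x)=\prod_{a\in E}(x-a),\qquad M(x)=\prod_{f=1}^{N_f}(m_f^2-x^2).$$
With $q$ the instanton parameter, the theories are:

| Group | $Q(x)$ | $z$ | $\nu$ | Flavours |
|---|---|---|---|---|
| $U(N)$ | $\prod_f(x+m_f)$ | $q$ | $1$ | $N_f\le 2N-2$ |
| $SO(2N+1)$ | $x^2M(x)$ | $q$ | $1/2$ | $N_f\le 2N-2$ |
| $SO(2N)$ | $x^2(x^2+\hbar^2/4)M(x)$ | $q$ | $1/2$ | $N_f\le 2N-3$ |
| $Sp(N)$, rank $N$ | $\dfrac{M(x)}{x^2(x^2+\hbar^2/4)}$ | $q^2$ | $1/2$ | $N_f\le 2N+1$ |

The bounds on $N_f$ say that
$$w(x)=\frac{Q(x)}{P(x+i\hbar/2)P(x-i\hbar/2)}=O(x^{-2}).$$
The quantum curve is the Baxter equation
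$$\psi(x-i\hbar)+zQ(x+i\hbar/2)\,\psi(x+i\hbar)=T(x)\psi(x), \tag{2}$$
where
$$T=K\quad\text{for }U,\ SO,\qquad T=K-\frac{2q\prod_f m_f}{x^2+\hbar^2/4}\quad\text{for }Sp.$$
Here $K$ is a monic polynomial of the same degree as $P$, even except for $U(N)$. Its roots $\lambda$ are the moduli. At $\hbar=0$, equation (2) reduces to the SW curves of [11].

The $B$-periods are labelled by pairs $a,a'\in E$: any two points for $U(N)$, and $a'=-a$ otherwise. We write $\partial_{\pm a_j}=\pm\partial/\partial a_j$.

**Theorem.** *Fix real masses, distinct real roots $\lambda$ and $\hbar_0>0$. There is $q_0>0$ such that the following holds for $0<\hbar\le\hbar_0$.*

*(i) The limit $\mathcal F^{inst}=\lim_{t\to0}\hbar t\log Z$ exists at every order in $q$. The resulting series converges for $|q|<q_0$ and for $a$ in an $\hbar$-independent neighbourhood of $\lambda$.*

*(ii) For $|q|<q_0$, take the exact $A$-periods of (2) as the Coulomb moduli $E$. Then the exact $B$-periods satisfy, modulo $2\pi\hbar$,*
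$$\boxed{\ \Pi_{B_{aa'}}=(\partial_a-\partial_{a'})\big(\mathcal F^{pert}+\mathcal F^{inst}\big)\ } \tag{3}$$

*(iii) The same identity holds to all orders in $\hbar$ for the WKB periods $\frac1{2\pi i}\oint_A dS$ and $\oint_B dS$, modulo $\pi\hbar$ and the addition of $A$-cycles to $B$-cycles.*

The proof has three steps.

**Step 1. From Nekrasov functions to an integral equation.** We separate the short-range and long-range forces between instantons. The first give determinants or Pfaffians, and the second contribute only at tree level. All four families lead to the same integral equation.

**Step 2. From the integral equation to exact periods.** Its solution produces the two recessive solutions of (2). Their Wronskian gives the $A$-periods and their ratio gives the $B$-periods.

**Step 3. From exact periods to BS periods.** We bound the exact periods uniformly in $\hbar$ and show that the WKB periods are their asymptotic series.

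The periods are defined in s.2. The three steps occupy ss.3, 4 and 5.

## 2 The Baxter equation and the deformed differential $dS$

### 2.1 Exact solutions and exact periods

Let $\theta_c=(x-c)/i\hbar$ and $\pm i\hbar=\hbar e^{\pm i\pi/2}$. For a monic polynomial $K$ with roots $c$, put
$$g_K^\pm(x)=\prod_c(\pm i\hbar)^{\pm\theta_c}\,\Gamma(1\pm\theta_c),\qquad g_K^\pm(x)=K(x)\,g_K^\pm(x\mp i\hbar). \tag{4}$$
Write $zQ(x)=\hat z\prod_\mu(x-\mu)^{n_\mu}$ with $\hat z=\pm z$, and put
$$b(x)=\hat z^{-x/i\hbar}\prod_\mu\Big[(-i\hbar)^{-\theta_\mu}\Gamma(\tfrac12-\theta_\mu)\Big]^{n_\mu}. \tag{5}$$
Since $b(x)=zQ(x+i\hbar/2)\,b(x+i\hbar)$, the substitution $\psi=b\tilde\psi$ turns (2) into the same equation with $\hbar\to-\hbar$.

The function $f=g_K^+\psi$ satisfies
$$f(x-i\hbar)=\frac TK f(x)-\beta(x)f(x+i\hbar),\qquad \beta=\frac{zQ(x+i\hbar/2)}{K(x)K(x+i\hbar)}. \tag{6}$$
Both $T/K-1$ and $\beta$ are $O(x^{-2})$. Summing (6) along $x+in\hbar$ therefore gives a Volterra equation, which has a unique solution with $f\to1$ as $\operatorname{Im}x\to+\infty$. This defines a solution $\psi_\uparrow$ of (2).

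In the same way $\psi_\downarrow=b\tilde\psi_\downarrow$ is defined by $g_K^-\tilde\psi_\downarrow\to1$ as $\operatorname{Im}x\to-\infty$. The recurrences extend $\psi_\uparrow$ and $\tilde\psi_\downarrow$ to all $x$, with $\operatorname{Re}x\ne0$ in the $Sp$ case. They depend analytically on $q$ and $K$.

The **exact $A$-periods** are the zeros $a$ of the Wronskian
$$\mathrm{Wr}(x)=\frac{\psi_\uparrow(x-i\hbar)\psi_\downarrow(x)-\psi_\uparrow(x)\psi_\downarrow(x-i\hbar)}{b(x)} \tag{7}$$
that reduce to the roots $\lambda$ at $q=0$. They are the Floquet exponents of the Fourier transform of (2). On the lattice $a+i\hbar\mathbb Z$ the two solutions are proportional, $\psi_\uparrow=\xi_a\psi_\downarrow$. The **exact $B$-periods** are
$$\Pi_{B_{aa'}}=i\hbar\log(\xi_a/\xi_{a'}). \tag{8}$$

### 2.2 WKB differential and cycles

The ratio $Y=\psi(x-i\hbar)/\psi(x)$ obeys
$$Y(x)+\frac{zQ(x+i\hbar/2)}{Y(x+i\hbar)}=T(x). \tag{9}$$
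Each root $y$ of the classical equation $y+zQ/y=T$ determines a unique formal solution $Y=y+\hbar y_1+\dots$, whose coefficients are rational functions on the curve. The WKB wave function is $\exp(\frac i\hbar\int p\,dx)$, and we define
$$p=\frac{-i\hbar\partial_x}{e^{-i\hbar\partial_x}-1}\log Y,\qquad dS=x\,d\log Y. \tag{10}$$
The forms $dS$ and $x\,dp$ differ by an exact form and by $\frac{i\hbar}2d\log y$. Their periods thus agree modulo $\pi\hbar$.

The wave function of [6] is the Fourier transform of $\psi$. By stationary phase, its logarithm differs from $\mp\frac i\hbar\int x\,dp$ only by a single-valued series and half the logarithm of a rational function. So it has the same periods, again modulo $\pi\hbar$ and up to orientation.

For small $q$ the curve has a short cut near each $\lambda$. The cycle $A_a$ surrounds the corresponding cut on the sheet where $y$ is the larger root. The cycle $B_{aa'}$ runs from the cut of $a'$ to that of $a$ through the upper half-plane on this sheet. It returns through the lower half-plane on the other sheet.

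## 3 Nekrasov functions

### 3.1 Instanton integrals

In ss.3 and 4 we fix $\hbar$ and take the points of $E$ real and distinct. Put $\eta=(\hbar+t)/2$ and
$$R(x)=P(x+i\eta)P(x-i\eta),\qquad [dx]=\frac{\hbar+t}{\hbar t}\frac{dx}{2\pi},$$
$$D(x)=\frac{x^2\,(x^2+(\hbar+t)^2)}{(x^2+\hbar^2)(x^2+t^2)},\qquad \mathcal D=\prod_{I<J}D(x_I-x_J)D(x_I+x_J).$$
Up to a constant rescaling of $q$, the partition functions of [3, 11, 15] are $Z=\sum_k q^kZ_k$, with the following integrals over the real line:
$$U(N):\quad Z_k=\frac1{k!}\int\prod_{I=1}^k\frac{Q(x_I)[dx_I]}{R(x_I)}\prod_{I<J}D(x_I-x_J), \tag{11}$$
$$SO(n):\quad Z_k=\frac1{2^kk!}\int\prod_{I=1}^k\frac{x_I^2(x_I^2+\eta^2)^{\sigma}M(x_I)[dx_I]}{R(x_I)}\ \mathcal D, \tag{12}$$
$$Sp(N):\quad Z_{2l+\chi}=\frac1{2^ll!}\left(\frac{2\prod_f m_f}{\hbar t\,P(i\eta)}\right)^{\chi}\int\prod_{I=1}^l\frac{D(x_I)^\chi M(x_I)[dx_I]}{(x_I^2+\frac{\hbar^2}4)(x_I^2+\frac{t^2}4)R(x_I)}\ \mathcal D. \tag{13}$$
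Here $\chi\in\{0,1\}$, and $\sigma=1$ for even $n$ and $0$ for odd $n$. The poles $x_I=\pm it/2$ in (13) pinch the contour as $t\to0$.

### 3.2 Perturbative part

With $\theta=x/i\hbar$, the one-loop functions of a vector multiplet and a hypermultiplet are
$$\gamma_v(x)=i\hbar\log\frac{\hbar^{-2\theta}\Gamma(1-\theta)}{\Gamma(1+\theta)},\qquad \gamma_h(x)=-i\hbar\log\Big[(-i\hbar)^{-\theta}\Gamma(\tfrac12-\theta)\Big].$$
We take $(\partial_a-\partial_{a'})\mathcal F^{pert}=\pi_a-\pi_{a'}$, where
$$\pi_a=a\log\hat z+\sum_{c\in E\setminus\{a\}}\gamma_v(a-c)+\sum_\mu n_\mu\gamma_h(a-\mu). \tag{14}$$

This is the usual perturbative prepotential, as is evident for $U(N)$. For the other groups, $\frac12(\pi_{a_j}-\pi_{-a_j})$ contains the terms $\gamma_v(a_j\pm a_l)$, the flavour terms and $\gamma_v(2a_j)$. By the duplication formula, a factor $x^2$ in $Q$ adds $\gamma_v(a_j)-\gamma_v(2a_j)$, and a factor $x^2+\hbar^2/4$ adds $-\gamma_v(a_j)$. This is up to constants and a rescaling of $z$ in the classical term. What remains is $\gamma_v(a_j)$ for $SO(2N+1)$, zero for $SO(2N)$, and $2\gamma_v(2a_j)$ for $Sp(N)$, as the root systems require.

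### 3.3 Short and long range

As in [9], write $D=D_0e^{\ell}$, with $D_0(x)=x^2/(x^2+t^2)$ and
$$\ell(x)=\log\frac{x^2+(\hbar+t)^2}{x^2+\hbar^2}=t\int G_t(s)e^{isx}ds,\qquad G_t(s)=e^{-\hbar|s|}\,\frac{1-e^{-t|s|}}{t|s|}.$$
Keeping only $D_0$ gives two auxiliary partition functions:
$$\Xi_U(F)=\sum_l\frac1{l!}\int\prod_{I=1}^l\frac{F(x_I)dx_I}{2\pi t}\prod_{I<J}D_0(x_I-x_J), \tag{15}$$
$$\Xi_O(F,\kappa)=\sum_{l,\chi}\frac{(\kappa/t)^\chi}{2^ll!}\int\prod_{I=1}^l\frac{F(x_I)D_0(x_I)^\chi dx_I}{2\pi t\,(x_I^2+t^2/4)}\prod_{I<J}D_0(x_I-x_J)D_0(x_I+x_J). \tag{16}$$
In (16), $F$ is even and $F(0)=\kappa^2$.

The series (11) is $\Xi_U(F_t)$, with $F_t=qQ/R$ and with $\exp\frac12\sum_{I,J}\ell(x_I-x_J)$ inserted. For the other groups, let $y_j$ run over the $\pm x_I$, with one zero added if $\chi=1$. Then (12) and (13) are $\Xi_O(F_t,\kappa_t)$ with $\exp\frac14\sum_{j,j'}\ell(y_j-y_{j'})$ inserted, where
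$$SO:\quad F_t=\frac{q\,(x^2+\frac{t^2}4)\,x^2(x^2+\eta^2)^\sigma M}{R}\,e^{-\ell(2x)/2},\qquad \kappa_t=0,$$
$$Sp:\quad F_t=\frac{q^2M\,e^{-\ell(2x)/2}}{(x^2+\frac{\hbar^2}4)R},\qquad \kappa_t=\frac{2q\prod_f m_f}{\hbar P(i\eta)}\,e^{-\ell(0)/4}.$$

Put $\delta=\hbar/4$. Let $\mathcal A$ be the Banach algebra of functions $F(x)=\int e^{-isx}\hat F(ds)$ with norm $\|F\|=\int e^{\delta|s|}|\hat F|(ds)$. As $t\to0$, $F_t$ converges in $\mathcal A$ to $zw$ for $U(N)$ and to $zx^2w$ otherwise. For $U(N)$ it also converges in the norm $\sup e^{\delta|s|}|\hat F(s)|$, and multiplication by elements of $\mathcal A$ is bounded in that norm.

For $\varphi\in\mathcal A$, the insertions are produced by the operator
$$\Delta=\frac1\nu\int ds\,G_t(s)\big(\partial^2_{\cos sx}+\partial^2_{\sin sx}\big),$$
where $\partial_h$ is the derivative in $\varphi$ along $h$. For $SO$ and $Sp$, $\varphi$ is even and the sine term is omitted. Applying $\Delta$ to $e^{\sum\varphi(x_I)}$ or $e^{\frac12\sum\varphi(y_j)}$ gives
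$$Z=e^{t\Delta/2}\,\Xi\big(F_te^{\varphi},\,\kappa_te^{\varphi(0)/2}\big)\Big|_{\varphi=0}. \tag{17}$$

### 3.4 The short-range limit

We claim that, order by order in $F$ and $\kappa$ and uniformly on bounded sets,
$$\boxed{\ t\log\Xi_U\to-\int\frac{dx}{2\pi}\operatorname{Li}_2(-F),\qquad t\log\Xi_O\to-\frac12\int\frac{dx}{2\pi}\operatorname{Li}_2\Big(-\frac F{x^2}\Big)\ } \tag{18}$$

**Meaning of the second integral.** It is an ordinary integral for small $F$ and $\kappa\ge0$, and it is continued analytically as follows. Write $F=\kappa^2+x^2F_1$. In the strip $|\operatorname{Im}x|<\delta$, the function $x^2+F$ has two zeros $\pm i\kappa_*$, where $\kappa_*=\kappa\,(1+F_1(i\kappa_*))^{-1/2}$ is analytic in $\kappa$ and $F_1$. Hence
$$\log\Big(1+\frac F{x^2}\Big)=\log\frac{x+i\kappa_*}x+\log\frac{x-i\kappa_*}x+L_0(x), \tag{19}$$
with $L_0$ regular in the strip.

When (19) is integrated against a bounded analytic function, let the contour pass above the origin in the first term and below it in the second, along semicircles of radius $\delta/2$. This changes nothing for $\operatorname{Re}\kappa_*>0$, and it makes the integral analytic at $\kappa=F_1=0$. The dilogarithm is then covered by $-\operatorname{Li}_2(-X)=2\int_0^1\log(1+c^2X)\,dc/c$.

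**Determinants.** By Cauchy's identity,
$$t^{-l}\prod_{I<J}D_0(x_I-x_J)=\det\frac1{t+i(x_I-x_J)}.$$
Writing each entry as a Laplace integral shows that $\Xi_U$ is the Fredholm determinant of the kernel $\hat F(s-s')e^{-ts'}$ on $s,s'>0$. Therefore
$$t\log\Xi_U=\sum_l\frac{(-1)^{l-1}}l\ t\int_{\mathbb R_+^l}e^{-t\sum s_j}\prod_{j\bmod l}\hat F(s_j-s_{j+1})\,ds.$$
The integral over a common shift of the $s_j$ gives $1/(lt)$. By dominated convergence the rest tends to $\int F^l\,dx/2\pi$. This proves the first half of (18).

**Pfaffians.** We use the Schur–de Bruijn formula [16]
$$\int_{s_1>\dots>s_k>0}\det\big(e^{-h_js_{j'}}\big)\,ds=\prod_j\frac1{h_j}\prod_{j<j'}\frac{h_{j'}-h_j}{h_j+h_{j'}}.$$
Take $k=2l+\chi$ and $h_j=t/2+iy_j$, with $y=(-x_1,x_1,\dots,-x_l,x_l)$, followed by $0$ if $\chi=1$. The right side becomes
$$\Big(\frac2t\Big)^\chi\prod_I\frac{2ix_I\,D_0(x_I)^\chi}{t\,(x_I^2+t^2/4)}\prod_{I<J}D_0(x_I-x_J)D_0(x_I+x_J).$$
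Multiplying by $\frac{(\kappa/2)^\chi}{2^ll!}\prod_I\frac{F(x_I)dx_I}{4\pi ix_I}$ and integrating gives the $(l,\chi)$ term of (16).

On the left side each $x_I$ enters two rows of the determinant, so the $x$-integral is a Pfaffian [16]. A Gaussian cutoff in $x$, removed by dominated convergence, justifies the exchange of integrals. We obtain
$$\Xi_O=\sum_k\int_{s_1>\dots>s_k>0}\operatorname{Pf}\big[H(s_j-s_{j'})\big]\prod_j\omega(s_j)\,ds_j. \tag{20}$$
Here $\omega(s)=\frac12e^{-ts/2}$, the matrix is bordered by a last column of $\kappa$'s when $k$ is odd, and
$$H(s)=\int\frac{dx}\pi F(x)\frac{\sin sx}x=\kappa^2\operatorname{sgn}s+H_0(s),\qquad |H_0(s)|\le2\|F\|e^{-\delta|s|}.$$

The pinching is reflected in the term $\kappa^2\operatorname{sgn}s$, which does not decay. It can be summed exactly. The Pfaffian of a sum expands as [17]
$$\operatorname{Pf}(A+B)=\sum_S\operatorname{sgn}(S,S^c)\operatorname{Pf}A_S\operatorname{Pf}B_{S^c}.$$
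Apply this with $A=H_0$. The second Pfaffian is then $\kappa^{k-|S|}$. So each point outside $S$ has weight $\pm\kappa\omega$, with a minus sign when an odd number of points of $S$ lie above it. Summing over these points gives an exponential.

Next expand $\operatorname{Pf}(H_0)_S$ over pairings, and view each pair as an interval $X\subset\mathbb R_+$. Since $\int_0^\infty\omega=1/t$,
$$\Xi_O=e^{\kappa/t}\sum_l\frac1{l!}\int\prod_{j=1}^l d\varrho(X_j)\ \Omega(X_1,\dots,X_l), \tag{21}$$
where
$$d\varrho([s,s'])=H_0(s'-s)\,\omega(s)\omega(s')\,ds\,ds',\qquad \Omega=(-1)^{\rm cr}\exp\Big(-2\kappa\int_{X_1\triangle\cdots\triangle X_l}\omega\Big).$$
Here "cr" counts the crossings of the pairing, and $\triangle$ is the symmetric difference.

The weight $\Omega$ factorizes over families of intervals with disjoint unions. The logarithm of the sum in (21) is the same sum with $\Omega$ replaced by its connected part $\Omega^c$. Hence $\Omega^c$ vanishes unless $\bigcup X_j$ is connected. It also satisfies $|\Omega^c|\le C_l\exp(|\kappa|\sum|X_j|)$.

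For given lengths, the connected configurations modulo translation have volume at most $C_l(\sum|X_j|)^{l-1}$. The integral over shapes thus converges for $|\kappa|<\delta$, uniformly in $t$.

Let $s$ be the left end of a cluster and put $c=e^{-ts/2}$. Then $t\,|ds|=2\,dc/c$, and $\omega\to c/2$ on the cluster. Dominated convergence gives, at each order in $H_0$ and analytically in $\kappa$,
$$t\log\Xi_O\to2\int_0^1\frac{dc}c\,\mathcal P(c\kappa,\,c^2H_0). \tag{22}$$
Here $\mathcal P$ is the logarithm of the partition function per unit length for the homogeneous weight $\omega=1/2$.

It suffices to compute $\mathcal P$ for $\kappa>0$. With ordered endpoints $s_1>s_2>\dots$, the exponential in $\Omega$ is
$$e^{-\kappa(s_1-s_2+s_3-s_4+\dots)}=\operatorname{Pf}\big[\Sigma(s_j-s_{j'})\big],\qquad \Sigma(s)=e^{-\kappa|s|}\operatorname{sgn}s.$$
We now use the identity $\sum_S\operatorname{Pf}A_S\operatorname{Pf}B_S=\det(1-AB)^{1/2}$ [17]. It shows that the partition function on a segment of length $\Lambda$ is $e^{\kappa\Lambda/2}\det(1-\frac14H_0\Sigma)^{1/2}$.

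Both kernels decay exponentially. So $\Lambda^{-1}\operatorname{Tr}(H_0\Sigma)^l$ tends to the integral $\int dx/2\pi$ of the $l$-th power of the product of their Fourier transforms, as in Kac's theorem [18]. These transforms are $-2i(F-\kappa^2)/x$ and $-2ix/(x^2+\kappa^2)$. Hence
$$\mathcal P=\frac\kappa2+\int\frac{dx}{4\pi}\log\Big(1+\frac{F-\kappa^2}{x^2+\kappa^2}\Big)=\int\frac{dx}{4\pi}\log\Big(1+\frac F{x^2}\Big), \tag{23}$$
where we used $\int\log(1+\kappa^2/x^2)\,dx=2\pi\kappa$. Both sides are analytic at $\kappa=0$, so their Taylor coefficients agree. Inserting (23) into (22) completes the proof of (18).

### 3.5 The long-range force and the integral equation

Put $\Phi_\tau(\varphi)=t\log(e^{\tau t\Delta/2}\,\Xi)$, so that $t\log Z=\Phi_1(0)$. It obeys Polchinski's equation [19]
$$\partial_\tau\Phi=\frac t2\Delta\Phi+\frac12\langle\nabla\Phi,\nabla\Phi\rangle, \tag{24}$$
where the bracket is the bilinear form associated with $\Delta$.

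Give the coefficient of $q^k$ the norm $\sup_\varphi|\Phi^{(k)}(\varphi)|e^{-k\|\varphi\|}$. By Cauchy's inequality, $\partial_h$ has norm at most $ek\|h\|$ on entire functions with this norm. Moreover $\|\cos sx\|,\|\sin sx\|\le e^{\delta|s|}$ and $G_t\le e^{-4\delta|s|}$. So $\Delta$ and the bracket are bounded and converge in norm as $t\to0$.

By (18), the initial data converge in these norms to
$$W(\varphi)=-\nu\int\frac{dx}{2\pi}\operatorname{Li}_2(-zwe^\varphi).$$
Equation (24) is triangular in $k$. By induction, every coefficient of $\Phi_\tau$ has a limit, and the limit solves (24) with $t=0$. **This proves that the NS limit exists.**

The limiting equation is solved by characteristics. Define $\mathcal G\nabla W\in\mathcal A$ by $\langle\nabla\Phi,\nabla W\rangle=\partial_{\mathcal G\nabla W}\Phi$. Then
$$\Phi_\tau(\varphi_0)=W(\varphi)-\frac\tau2\langle\nabla W,\nabla W\rangle(\varphi),\qquad \varphi=\varphi_0+\tau\,\mathcal G\nabla W(\varphi).$$
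Indeed, varying this expression gives
$$\delta\Phi=\nabla W\cdot\delta\varphi_0+\tfrac12\langle\nabla W,\nabla W\rangle\,\delta\tau+\delta W|_\varphi,$$
where the last term is the variation with respect to $q$ or $a$ at fixed $\varphi$.

At $\tau=1$ and $\varphi_0=0$ we obtain
$$\boxed{\ \varphi(x)=\int\frac{dx'}\pi\frac{\hbar\,L(x')}{(x-x')^2+\hbar^2},\qquad L=\log(1+zwe^\varphi)\ } \tag{25}$$
and, for variations of $q$ and $a$,
$$\delta\mathcal F^{inst}=\nu\hbar\int\frac{dx}{2\pi}\,L\ \delta\log(zw). \tag{26}$$
The right side of (25) is analytic in $\varphi$, $q$ and $a$, and it vanishes at $q=0$. By the implicit function theorem, the solution is analytic for small $q$.

For $Sp(N)$ the function $w$ has a double pole on the contour. Although (25) contains only $z=q^2$, the rule following (19) produces the odd instanton numbers.

## 4 Exact periods from the integral equation

### 4.1 The Baxter equation

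We adapt the factorization used for the Toda chain in [10]. Take $q$ small and real. For $Sp(N)$, assume also that
$$\kappa_0=\frac{2q\prod_f m_f}{\hbar P(i\hbar/2)}>0.$$
The final identities extend to complex $q$ by analyticity, and to vanishing masses by continuity.

Let
$$C(x)=\int\frac{dx'}{2\pi i}\frac{L(x')}{x'-x}.$$
Put $U=e^{C}$ for $\operatorname{Im}x>0$ and $V=e^{-C}$ for $\operatorname{Im}x<0$. These functions have no zeros there and tend to $1$ at infinity. For $SO$ and $Sp$, $L$ is even, so $V(x)=U(-x)$.

Equation (25) says that $e^{\varphi}=U(x+i\hbar)V(x-i\hbar)$. On the real axis $UV=e^L$, and therefore
$$U(x)V(x)=1+zw(x)\,U(x+i\hbar)V(x-i\hbar). \tag{27}$$
This relation continues $U$ and $V$ meromorphically to the plane. In the half-plane $\operatorname{Im}x>-\hbar/2$, the function $U$ is regular, with one exception. For $Sp(N)$, (19) shows that it has a simple pole at $0$ with residue $i\kappa_0(1+O(q))$.

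Put $u(x)=U(x+i\hbar/2)$, $v(x)=V(x-i\hbar/2)$ and $w^\pm=w(x\pm i\hbar/2)$. Using (27) at the two points $x\pm i\hbar/2$, we find
$$\begin{aligned}\frac{u(x-i\hbar)+zw^+u(x+i\hbar)}{u(x)}&=\frac1{u(x)v(x)}+zw^+\frac{u(x+i\hbar)}{u(x)}+zw^-\frac{v(x-i\hbar)}{v(x)}\\&=\frac{v(x+i\hbar)+zw^-v(x-i\hbar)}{v(x)}.\end{aligned} \tag{28}$$
Call this function $T/P$. It tends to $1$ at infinity, and it is even for $SO$ and $Sp$.

The first expression shows that it is regular in the upper half-plane, apart from a simple pole at $i\hbar/2$ for $Sp(N)$. The last expression gives the mirror statement in the lower half-plane. The middle expression shows that its real poles are simple and lie in $E$. For $Sp(N)$ that expression also allows a simple pole at $0$, which is excluded by evenness. Thus $T$ is a monic polynomial $K$, plus a polar term for $Sp(N)$.

That term is fixed by (27). Since $zw\simeq\kappa_0^2/x^2$ near $0$, the double poles in (27) give
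$$-(\operatorname{Res}_0U)^2=\kappa_0^2\,U(i\hbar)^2.$$
The sign of the square root is known from small $q$. Hence
$$\operatorname{Res}_{i\hbar/2}T=P(i\hbar/2)\,\frac{\operatorname{Res}_0U}{U(i\hbar)}=\frac{2iq\prod_f m_f}\hbar,$$
which is exactly the polar term in (2).

Now expand the first expression in (28) as $x\to+i\infty$. We have $x^2C'(x)\to\int L\,dx/2\pi i$. With (26) and $w_\infty=\lim x^2w$, this gives the Matone relation
$$\frac{K(x)}{P(x)}=1+\frac1{x^2}\Big(zw_\infty-\frac1\nu\,z\partial_z\mathcal F^{inst}\Big)+O(x^{-3}). \tag{29}$$
In particular, $K$ and $P$ have the same sum of roots.

### 4.2 $A$-periods

By (4) and (28), the functions $u/g_P^+$ and $bv/g_P^-$ solve (2). Since the sums of roots agree, $g_P^\pm/g_K^\pm\to1$ as $\operatorname{Im}x\to\pm\infty$. Uniqueness in s.2.1 then gives
$$\psi_\uparrow=u/g_P^+,\qquad \psi_\downarrow=b\,v/g_P^-.$$
Substitute these into (7), and use (27) and Euler's reflection formula:
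$$\mathrm{Wr}(x)=\frac1{g_P^+(x-i\hbar)\,g_P^-(x)}=\prod_{a\in E}\frac\hbar{2\pi}\Big(1-e^{-2\pi(x-a)/\hbar}\Big). \tag{30}$$
So the exact $A$-periods are the Coulomb moduli in the instanton integrals. The map $a\mapsto\lambda$ is the identity at $q=0$, so it is locally invertible.

### 4.3 $B$-periods

For $U(N)$,
$$\partial_a\log w=\frac1{x-a-i\hbar/2}+\frac1{x-a+i\hbar/2}.$$
For the other groups one adds the image of this expression under $x\to-x$. Since $L$ is even, the image contributes equally to (26) and compensates $\nu=1/2$. In all cases,
$$\partial_a\mathcal F^{inst}=i\hbar\big[C(a+i\hbar/2)+C(a-i\hbar/2)\big]=i\hbar\log\frac{u(a)}{v(a)}. \tag{31}$$
On the other hand, (4), (5) and (14) give
$$\xi_a=\frac{u(a)}{v(a)}\,\frac{g_P^-(a)}{g_P^+(a)\,b(a)}=\exp\frac{\pi_a+\partial_a\mathcal F^{inst}}{i\hbar}. \tag{32}$$
This proves (3) for small $q$ at fixed $\hbar$.

### 4.4 Example: $Sp(1)$

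Take $N_f=0$ and $K=x^2-\mathcal E$. The condition $\mathrm{Wr}(a)=0$ reads
$$T(a)=\sum_\pm\frac{q^2\,Q(a\pm i\hbar/2)}{T(a\pm i\hbar)}+O(q^4).$$
With $c=a^2+\hbar^2/4$, this and (29) give
$$q\partial_q\mathcal F^{inst}=\mathcal E-a^2=-\frac{2q}c+\frac{q^2\,(5a^2-7\hbar^2/4)}{2c^3(a^2+\hbar^2)}+O(q^3).$$
The first term is $q\hbar tZ_1$ at $t=0$, by (13). Both terms agree with the expansion of the Mathieu characteristic value, which governs $SU(2)$, under $q_{SU(2)}=-4q$. The two Baxter equations are different, so this tests the polar term of $T$.

## 5 BS periods to all orders in $\hbar$

### 5.1 $A$-periods and uniform convergence

Fix a small $r>0$, independent of $\hbar$. Let $\mathcal C$ be the pair of vertical lines at distance $r$ on either side of a root $\lambda$, oriented counterclockwise. Put $Y_\uparrow=\psi_\uparrow(x-i\hbar)/\psi_\uparrow(x)$. By (6), $\rho=Y_\uparrow/K$ obeys
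$$\rho(x)=\frac TK-\frac{\beta(x)}{\rho(x+i\hbar)}.$$
On $\mathcal C$, both $T/K-1$ and $\beta$ are bounded by $\text{const}\cdot|q|(1+|x|)^{-2}$. This is uniform for $\hbar\le\hbar_0$ and for small complex changes of the roots. Iterating downwards from $\rho(+i\infty)=1$ gives the same bound for $\rho-1$, for $|q|$ below an $\hbar$-independent constant.

We claim that
$$a=\lambda-\frac1{2\pi i}\int_{\mathcal C}\log\frac{Y_\uparrow}K\,dx. \tag{33}$$
Take $q$ small at fixed $\hbar$. By s.4.2, $Y_\uparrow/P=u(x-i\hbar)/u(x)$. The bound on $\rho$ shows that $\log u$ is small along each line. It tends to zero at the upper end, and by (27) it does so at the lower end too. Thus $\int\log(Y_\uparrow/P)\,dx$ telescopes to zero on each line. What remains in (33) is $-\frac1{2\pi i}\int_{\mathcal C}\log(P/K)\,dx=a-\lambda$, as claimed.

Formula (33) shows that $a=\lambda+O(q)$ is analytic in a polydisc independent of $\hbar$. The same is then true of the inverse map and, by (29), of $\mathcal F^{inst}$. The identities (30) and (32) relate analytic functions once the factor $b$ is removed, so they persist in this polydisc. **This proves (i) and (ii).**

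Let $Y^{[n]}$ be the formal solution of (9) for the larger root, truncated after $\hbar^n$. Put $\varepsilon=Y_\uparrow/Y^{[n]}-1$. Subtracting the equations for $Y_\uparrow$ and $Y^{[n]}$ gives
$$\varepsilon(x)=h(x)\frac{\varepsilon(x+i\hbar)}{1+\varepsilon(x+i\hbar)}+O\Big(\frac{\hbar^{n+1}}{(1+|x|)^2}\Big),\qquad h=\frac{zQ(x+i\hbar/2)}{Y^{[n]}(x)Y^{[n]}(x+i\hbar)}. \tag{34}$$
On $\mathcal C$ we have $h=O(z(1+|x|)^{-2})$. The recursion is a contraction, so $\varepsilon=O(\hbar^{n+1}(1+|x|)^{-2})$.

We may therefore insert the WKB series into (33). Closing the contour around the cut and integrating by parts gives
$$\boxed{\ a\sim\frac1{2\pi i}\oint_{A_a}dS\ }$$
uniformly in the polydisc. The inverse map and $\mathcal F^{inst}$ then have uniform asymptotic series as well. By Cauchy's formula in $q$, the series for $\mathcal F^{inst}$ is the one obtained by expanding each instanton coefficient in $\hbar$.

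### 5.2 $B$-periods

At each order in $\hbar$, both sides of (iii) are analytic in $\lambda$, $m$ and $q$. It is therefore enough to prove (iii) on an open set of real parameters. Choose large positive masses and small $q>0$, so that $zQ>0$ near every $\lambda$.

Near $\lambda$, the two classical roots have equal modulus exactly where $T/(2\sqrt{zQ})\in[-1,1]$. This set is a real interval of length of order $z^{1/2}$ around the zero of $T$, and we take it as the cut.

The period $a$ is real, because for real data $V(x)=\overline{U(\bar x)}$ and the map $a\mapsto\lambda$ is real. Since $Y_\uparrow/T=1+O(z)$ on $\mathcal C$, (33) puts $a$ within $O(z)$ of the zero of $T$. So $a$ lies inside the cut, away from its ends, for all small $\hbar$.

*The half-plane $\operatorname{Im}x\ge r$.* Here (34) is again a contraction, and
$$\log\psi_\uparrow(x)=-\log g_K^+(x)+\sum_{j\ge1}\log\frac{Y_\uparrow}K(x+ij\hbar).$$
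The Stirling and Euler–Maclaurin formulas give an asymptotic power series for $\hbar\,\partial_x\log\psi_\uparrow$. It solves $\log\psi(x-i\hbar)-\log\psi(x)=\log Y$ formally, so it equals $ip$, with $p$ as in (10).

*The segment from $a+ir$ to $a$.* It contains no branch point, so the coefficients of $Y^{[n]}$ are bounded near it. The larger root satisfies $|zQ/y^2|\le1$ there, and hence $|h|\le1+O(\hbar)$.

The recursion (34) reaches $a$ in about $r/\hbar$ steps. For $n\ge2$, induction on the number of steps gives $\varepsilon=O(\hbar^n)$ throughout. Since $n$ is arbitrary, summing $\log Y_\uparrow$ along the segment extends the WKB expansion of $\psi_\uparrow$ down to $a$.

It follows that
$$\frac{\psi_\uparrow(a)}{\psi_\uparrow(a')}\sim\exp\frac i\hbar\int_{\gamma_+}p\,dx,$$
where $\gamma_+$ joins $a'$ to $a$ through the upper half-plane, on the sheet of the larger root.

The mirror argument applies to $\tilde\psi_\downarrow$, and Stirling's formula applies to $b$ in $\operatorname{Im}x\le-r$. We get the same formula for $\psi_\downarrow$, along a path $\gamma_-$ in the lower half-plane. Because of the factor $b$, this path lies on the sheet of the smaller root.

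Across a cut, the larger root above continues into the smaller root below. Thus $\gamma_+-\gamma_-$ is the closed cycle $B_{aa'}$. At each junction, the two determinations of $p$ differ by a constant in $2\pi i\mathbb Z$. Integration by parts now gives
$$i\hbar\log\frac{\xi_a}{\xi_{a'}}\sim-\int_{\gamma_+}p\,dx+\int_{\gamma_-}p\,dx=\oint_{B_{aa'}}x\,dp+2\pi i\,(ka+k'a'),\qquad k,k'\in\mathbb Z.$$
By s.5.1, the last term amounts to adding $A$-cycles to $B_{aa'}$. Using (3) and s.2.2, we conclude that
$$\boxed{\ \oint_{B_{aa'}}dS=(\partial_a-\partial_{a'})\big(\mathcal F^{pert}+\mathcal F^{inst}\big)\pmod{\pi\hbar}\ }$$
to all orders in $\hbar$. **This proves (iii).** For pure $U(N)$, the terms through order $\hbar^2q$ give the relation checked in [6].

## 6 Conclusion

The SW equations with exact BS periods reproduce the NS prepotential of all asymptotically free $SO(n)$ and $Sp(N)$ theories with fundamental matter. The identity holds at finite $\hbar$, with an instanton series that converges uniformly as $\hbar\to0$, and it holds to all WKB orders. In particular, the deformed SW equations are consistent to all orders. The group enters only through the data in the table and, for $Sp(N)$, one polar term of $T$ that is fixed by the Wronskian relation (27).

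The limit $\epsilon_2\to0$ was taken order by order in $q$, and nothing is claimed about Borel summability in $\hbar$. We have not treated the conformal numbers of flavours, or $N_f=2N-1$ for $U(N)$, where the integrals (11)–(13) do not converge absolutely. Two-index matter, orthosymplectic quivers and exceptional groups are also outside the theorem.

## References

[1] N. Seiberg and E. Witten, hep-th/9407087.

[2] A. Gorsky, I. Krichever, A. Marshakov, A. Mironov and A. Morozov, hep-th/9505035.

[3] N. Nekrasov, hep-th/0206161.

[4] N. Nekrasov and S. Shatashvili, arXiv:0908.4052.

[5] A. Mironov and A. Morozov, arXiv:0910.5670.

[6] A. Mironov and A. Morozov, *Nekrasov functions from exact BS periods: the case of SU(N)*, arXiv:0911.2396.

[7] A. Popolitov, arXiv:1001.1407; Y. Zenkevich, arXiv:1103.4843.

[8] R. Poghossian, arXiv:1006.4822; F. Fucito, J. F. Morales, R. Poghossian and D. Ricci Pacifici, arXiv:1103.4495; N. Nekrasov, V. Pestun and S. Shatashvili, arXiv:1312.6689.

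[9] C. Meneghelli and G. Yang, arXiv:1312.4537; J.-E. Bourgine, arXiv:1402.1626; J.-E. Bourgine and D. Fioravanti, arXiv:1506.01340.

[10] K. K. Kozlowski and J. Teschner, arXiv:1006.2906; J. Baerman, G. Ravazzini and J. Teschner, arXiv:2512.18744. The recessive solutions go back to M. Gutzwiller, Ann. Phys. **133** (1981) 304, and V. Pasquier and M. Gaudin, J. Phys. **A25** (1992) 5243.

[11] N. Nekrasov and S. Shadchin, hep-th/0404225; S. Shadchin, hep-th/0408066.

[12] A. Braverman and P. Etingof, math/0409441.

[13] N. Haouzi and J. Oh, arXiv:2004.00654; S. Nawata, K. Zhang and R.-D. Zhu, arXiv:2302.00525.

[14] J. Chen, B. Haghighat, H.-C. Kim, K. Lee, M. Sperling and X. Wang, arXiv:2110.13487; J. Chen, Y. Lü and X. Wang, arXiv:2304.04383.

[15] M. Mariño and N. Wyllard, hep-th/0404125.

[16] N. G. de Bruijn, J. Indian Math. Soc. **19** (1955) 133.

[17] J. R. Stembridge, Adv. Math. **83** (1990) 96; E. M. Rains, math/0006097.

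[18] M. Kac, Duke Math. J. **21** (1954) 501.

[19] J. Polchinski, Nucl. Phys. **B231** (1984) 269.
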